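# Minimax Optimal Distribution-Free Testing of Smoothness and Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic question in property testing is whether membership in a class of functions can be tested from fewer random examples than are needed to learn the class. We answer it for Hölder classes of every order and dimension, with noiseless labels and an arbitrary unknown covariate distribution. Separating the unit $s$-Hölder ball on $[0,1]^d$ from functions that are $\varepsilon$-far in $L_p$ from the ball of radius $\Gamma\ge1$ takes order $\varepsilon^{-p}+\varepsilon^{-(d/s)(1-1/k)}$ samples. Here $k$ is the finiteness number of Whitney's extension problem with constant $\Gamma$. For finite $k$ the bounds match up to constants, except for a logarithmic factor when the two exponents coincide. The Lipschitz property thus has testing exponent $d/2$, against $d$ for learning. For every $s>1$, testing without a gap in the radius gives no polynomial saving over the learning bound, while a constant gap lowers the exponent $d/s$. We also find the testing exponent $d(d+1)/(2(d+2))$ for convex Lipschitz functions.

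## 1 Introduction and Main Results

Most guarantees in nonparametric regression assume that the target is smooth or convex. It is natural to ask how much data is needed to check such an assumption, and whether checking is cheaper than estimating the function. This is the testing versus learning question of Goldreich, Goldwasser and Ron [GGR98]. For many Boolean classes the two tasks cost nearly the same when the distribution is unknown [BFH21]. For the smoothness classes of statistics, the only distribution-free bound that we know of comes from learning.

We observe $(X_i,f(X_i))$ for $i\in[n]$. Here $f:[0,1]^d\to\mathbb R$ is an arbitrary Borel function, and the $X_i$ are i.i.d. from an arbitrary unknown distribution $\mu$. For fixed $p\in[1,\infty)$ and a class $\mathcal G$, let
$$\operatorname{dist}_\mu(f,\mathcal G)=\inf_{G\in\mathcal G}\Big(\int(|f-G|\wedge1)^p\,d\mu\Big)^{1/p}.$$
The truncation is needed because $f$ may be unbounded. Given classes $\mathcal F\subseteq\mathcal G$, let $n^\star(\varepsilon;\mathcal F,\mathcal G)$ be the least $n$ for which some randomized test, for every $\mu$,

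- accepts with probability at least $2/3$ if $f\in\mathcal F$;
- rejects with probability at least $2/3$ if $\operatorname{dist}_\mu(f,\mathcal G)\ge\varepsilon$.

**Definition 1 (Hölder ball).** For $s>0$, put $m=\lceil s\rceil$ and $\alpha=s-m+1\in(0,1]$. For $F\in C^{m-1}(\mathbb R^d)$, let
$$[F]_s=\sup_{|u|=1}\ \sup_{x\ne x'}\frac{|\partial_u^{m-1}F(x)-\partial_u^{m-1}F(x')|}{|x-x'|^\alpha}.$$
The ball $\mathcal H(\Gamma)$ consists of the restrictions to $[0,1]^d$ of the functions with $[F]_s\le\Gamma$.

We test $\mathcal H(1)$ against $\mathcal H(\Gamma)$. The case $\Gamma=1$ is ordinary property testing, and $\Gamma>1$ is a relaxation in the style of [KR00]. Metric entropy shows that $\varepsilon^{-p}+\varepsilon^{-d/s}$ samples suffice for learning, and hence for testing, up to logarithms. The possible saving depends on the following quantity.

**Definition 2 (Finiteness number).** For a finite set $E\subset\mathbb R^d$ and $y:E\to\mathbb R$, put $\|y\|_E=\inf\{[F]_s:F=y\text{ on }E\}$. Let $k_{s,d}(\Gamma)$ be the least integer $k$ such that
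$$\|y\|_E\le\Gamma\max_{S\subseteq E,\ |S|\le k}\|y\|_S\qquad\text{for all }(E,y).\tag{1}$$
Set $k_{s,d}(\Gamma)=\infty$ if there is no such integer.

Our main result determines the testing exponent for all values of the parameters.

**Theorem 1 (Smoothness).** *Fix $d\ge1$, $s>0$, $p\ge1$ and $\Gamma\ge1$. Put $k=k_{s,d}(\Gamma)$, $\gamma=\frac ds(1-\frac1k)$ and $n^\star=n^\star(\varepsilon;\mathcal H(1),\mathcal H(\Gamma))$. As $\varepsilon\to0$:*

1. *if $k<\infty$ and $\gamma\ne p$, then $n^\star\asymp\varepsilon^{-p}+\varepsilon^{-\gamma}$;*
2. *if $k<\infty$ and $\gamma=p$, then $\varepsilon^{-p}\lesssim n^\star\lesssim\varepsilon^{-p}\log^2(1/\varepsilon)$;*
3. *if $k=\infty$, then $n^\star=\varepsilon^{-\max\{p,\,d/s\}+o(1)}$.*

*For $s\le1$, the same bounds hold when $\mu$ is known to be uniform.*

One test attains all the upper bounds. It never rejects a member of $\mathcal H(1)$, and it does not depend on $\varepsilon$, $p$ or $\Gamma$. The lower bounds allow errors of both types. The next theorem evaluates the finiteness number.

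**Theorem 2 (Finiteness numbers).**

1. *If $s\le1$, then $k_{s,d}(\Gamma)=2$ for all $\Gamma\ge1$.*
2. *If $s>1$, then $k_{s,d}(1)=\infty$.*
3. *For $\Gamma\ge\Gamma_0(s,d)$ we have $k_{s,d}(\Gamma)\le2^{\binom{d+m-1}{d}}$. If also $1<s\le2$, then $k_{s,d}(\Gamma)=3\cdot2^{d-1}$.*

Parts 1 and 3 are known extension theorems [McS34, Shv87, BS01, Shv08], restated for our seminorm. We prove part 2 here.

Together, Theorems 1 and 2 exhibit a transition at $s=1$. Suppose that $d/s>p$. Then ordinary testing improves polynomially on the learning bound if and only if $s\le1$. With a large enough constant gap it does so for every $s$. For example, $L_1$ testing of the Lipschitz property takes $\Theta(\varepsilon^{-d/2})$ samples when $d\ge3$. For a Lipschitz gradient in three dimensions, it takes $\varepsilon^{-3/2+o(1)}$ samples without a gap and $\Theta(\varepsilon^{-11/8})$ samples with a large gap.

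The method also applies to shape constraints. Let $\mathcal C$ consist of the restrictions to $[0,1]^d$ of convex $1$-Lipschitz functions on $\mathbb R^d$. Its learning exponent is $d/2$.

**Theorem 3 (Convexity).** *Put $\gamma=\frac{d(d+1)}{2(d+2)}$. If $\gamma\ne p$, then*
$$n^\star(\varepsilon;\mathcal C,\mathcal C)\asymp\varepsilon^{-p}+\varepsilon^{-\gamma}.$$
*If $\gamma=p$, the same bounds hold with an extra factor $\log^2(1/\varepsilon)$ in the upper bound.*

### 1.1 Related works

The closest work is that of Blais, Ferreira Pinto and Harms [BFH21], who study Boolean classes in the same sampling model. They prove that testing is nearly as hard as learning for halfspaces, unions of intervals and other classes. They also obtain polynomial savings for juntas and monotone functions. Their lower bounds hide information in the support of $\mu$ and rest on moment matching, as in [RRSS09]. We use both ideas.

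Lipschitz testing was introduced in [JR13], and testing in $L_p$ in [BRY14]. These works, and the convexity testers of [BBB20], may query the function at chosen points. Sample-based testing of convex sets is studied in [CFSS17]. Related statistical problems are testing regularity under noise [Car15], estimating a Lipschitz constant [HRC23], and falsifying a model class [MLB25]. None of these works gives the rates above.

Bounds with exponent $1-1/k$ for finding a violating $k$-tuple in a finite domain appear in [GR16], [CFP24, Lemma 2.2] and [Fei26]; see [DR11] for $k=2$. Our Lemma 1 is a multiscale variant, and it shares with [CFP24] the use of a fractional matching. Helly-type theorems were used for testing in [ES20]. In our problem the domain is infinite, and errors at all scales contribute to the distance. The main task is to construct one function that is accurate at every scale without increasing $\Gamma$.

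Finiteness principles were proved by Shvartsman and by Brudnyi and Shvartsman for $1<s\le2$ [Shv87, BS01], and by Fefferman for higher orders, starting with [Fef05]. The exponential bound on the finiteness number is due to Bierstone and Milman [BM07] and Shvartsman [Shv08]. Fefferman and Klartag [FK09] showed that the principle can fail for constants near one, for a norm on $C^2(\mathbb R^2)$.

### 1.2 Notations

We write $[n]=\{1,\dots,n\}$ and $a\wedge b=\min\{a,b\}$, and $B(x,\rho)$ is a closed Euclidean ball. Constants $c,C$ and those implicit in $\lesssim,\asymp$ depend only on the fixed classes and on $p$. They never depend on $\varepsilon$, $n$, $f$ or $\mu$. We use the convention $1/\infty=0$.

### 1.3 Organization

Section 2 presents the test and the lower bound for Hölder classes, and Section 3 treats convexity. Section 4 lists what remains open. The appendices contain the proofs.

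## 2 Smoothness

### 2.1 Test Construction

Call a finite set of points *consistent* if some member of $\mathcal F$ agrees with $f$ on it. We use the canonical test.

> **Algorithm 1.** Accept if $\{X_1,\dots,X_n\}$ is consistent. Otherwise reject.

We analyze it for general classes $\mathcal F\subseteq\mathcal G$ of continuous functions. We assume that $\mathcal F$ is nonempty and $\sigma$-compact in the supremum norm, so that acceptance is a measurable event.

**Assumption 1 ($k$-point condition).** Let $E\subset[0,1]^d$ be finite and $y:E\to\mathbb R$. If every restriction of $y$ to at most $k$ points has an interpolant in $\mathcal F$, then $y$ has an interpolant in $\mathcal G$. For $k=\infty$ this holds automatically.

**Assumption 2 (Entropy).** We have $\mathcal G\subseteq\mathcal L+\mathcal G_0$, where $\mathcal L$ is a linear space of continuous functions of finite dimension $D\ge1$. The members of $\mathcal G_0$ are bounded by a constant $b$. For some $r>0$ and all $t\in(0,1]$, the class $\mathcal G_0$ has a $t$-net in the supremum norm with at most $\exp(Ct^{-r})$ elements.

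**Theorem 4.** *Under Assumptions 1 and 2, put $\gamma=r(1-1/k)$. Algorithm 1 rejects with probability at least $2/3$ whenever $\operatorname{dist}_\mu(f,\mathcal G)\ge\varepsilon$, provided that*
$$n\ge C\begin{cases}\varepsilon^{-\max\{p,\gamma\}}&\text{if }\gamma\ne p,\\ \varepsilon^{-p}\log^2(1/\varepsilon)&\text{if }\gamma=p.\end{cases}$$

The idea of the proof is as follows. Suppose that $n$ samples are often consistent. Then a much larger auxiliary sample can be made to satisfy the $k$-point condition by deleting few points, and the remaining points suffice to learn $f$. We use one auxiliary sample for each error level. The next lemma limits the deletions from all of them at once.

**Lemma 1.** *Let $V$ be a finite set and $\mathcal E$ a family of nonempty subsets of $V$, each of size at most $k<\infty$. Let $W$ contain each $v\in V$ independently with probability $q_v\in(0,1]$. Suppose that, with probability at least $a>0$, the set $W$ contains no member of $\mathcal E$. Then some $R\subseteq V$ meets every member of $\mathcal E$ and satisfies*
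$$\sum_{v\in R}q_v^k\le k2^k/a.$$

### 2.2 Minimax Lower Bound

**Theorem 5.** *For every integer $k$ with $2\le k\le k_{s,d}(\Gamma)$,*
$$n^\star(\varepsilon;\mathcal H(1),\mathcal H(\Gamma))\gtrsim\varepsilon^{-p}+\varepsilon^{-(d/s)(1-1/k)},$$
*where the constant may depend on $k$. For $s\le1$ and $k=2$, this also holds when $\mu$ is known to be uniform.*

We take a configuration for which (1) fails with $k-1$ in place of $k$, and place about $\varepsilon^{-d/s}$ small copies of it in the cube. The distribution $\mu$ charges a random subset of each copy. Two lemmas are needed. The first joins the local interpolants with arbitrarily small loss in the seminorm, which lets us treat every $\Gamma$. The second makes the hypotheses indistinguishable until some copy is sampled $k$ times.

**Lemma 2.**

(a) *If $[F]_s<a$ and $K\subset\mathbb R^d$ is bounded, then some compactly supported $\widetilde F$ equals $F$ on $K$ and satisfies $[\widetilde F]_s<a$.*

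(b) *Let $F_1,\dots,F_N$ be supported in $B(0,\rho)$, with $[F_i]_s\le a$. If $|z_i-z_j|\ge(2+2^{1/\alpha})\rho$ for $i\ne j$, then $[\sum_iF_i(\cdot-z_i)]_s\le a$.*

**Lemma 3.** *Let $E$ be a finite set with $|E|\ge k$. There are laws $\pi_0,\pi_1$ for a random subset $S\subseteq E$ with the following properties. Under $\pi_0$, we have $|S|<k$ almost surely. Under $\pi_1$, the event $S=E$ has positive probability. For every $U\subseteq E$ with $|U|<k$, the set $S\cap U$ has the same law under $\pi_0$ and $\pi_1$.*

## 3 Convexity

### 3.1 Test Construction

We apply Algorithm 1 with $\mathcal F=\mathcal G=\mathcal C$. Convex data can be interpolated exactly when each point has an admissible subgradient. Helly's theorem then gives Assumption 1 with $k=d+2$ and no gap. The entropy exponent is $r=d/2$, so Theorem 4 gives the exponent in Theorem 3.

### 3.2 Minimax Lower Bound

The hard configuration consists of the vertices of a simplex and its center. Any $d+1$ of these points can be fitted by an affine function, while all $d+2$ can violate convexity. We add small copies of this configuration to a convex quadratic and follow the proof of Theorem 5.

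## 4 Further Discussions

Two subpolynomial gaps remain. One is the factor $\log^2(1/\varepsilon)$ at $\gamma=p$, which arises from dividing the sample among error levels. The other is the $o(1)$ in the exponent when $k=\infty$.

For $s>1$ and for convexity, the hard distributions are atomic. We do not determine the rates for these classes under the uniform distribution. Our upper bounds also rely on noiseless labels.

Finally, Theorem 1 expresses the exponent through $k_{s,d}(\Gamma)$ for all parameters, but we evaluate this number only in the cases of Theorem 2. Each further evaluation gives an explicit testing rate.

## Appendix A. Auxiliary Lemmas

By polarization, $[F]_s$ is equivalent to the usual Hölder seminorm of the partial derivatives of order $m-1$. It is unchanged under $F\mapsto h^sF((\cdot-z)/h)$.

**Lemma 4.** *For finite $E$, the map $y\mapsto\|y\|_E$ is a seminorm on $\mathbb R^E$, and hence continuous. The infimum defining it is attained.*

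*Proof.* The seminorm properties are immediate. Write a minimizing sequence as $P_i+G_i$, where $P_i$ is the Taylor polynomial of degree $m-1$ at zero. By Arzelà–Ascoli, a subsequence of $G_i$ converges locally in $C^{m-1}$ to some $G$ with $[G]_s\le\|y\|_E$. Then $P_i|_E\to y-G|_E$. This limit is the restriction of a polynomial $P$ of degree at most $m-1$, since such restrictions form a closed subspace of $\mathbb R^E$. The function $P+G$ attains the infimum. ∎

**Lemma 5.** *Let $T$ be a nonempty i.i.d. sample from $\mu$, let $\mathcal L$ be as in Assumption 2, and put*
$$\Omega_T=\{x:\ |v(x)|\le D\max_{z\in T}|v(z)|\text{ for all }v\in\mathcal L\}.$$
*Then $\mathbb E\,\mu(\Omega_T^c)\le D/(|T|+1)$.*

*Proof.* Consider the evaluation functionals on $\mathcal L$ at $|T|+1$ i.i.d. points. Choose among them a basis of their span with maximal absolute determinant. By Cramer's rule, each remaining functional is a combination of the basis with coefficients in $[-1,1]$. So at most $D$ of the points lie outside the set $\Omega$ defined by the other points. Exchangeability gives the claim. ∎

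**Lemma 6 ([KT59], [Bro76]).** *In the supremum norm on $[0,1]^d$, a bounded subset of the Hölder space of order $s$ has $t$-entropy $O(t^{-d/s})$. The class $\{F\in\mathcal C:F(0)=0\}$ has $t$-entropy $O(t^{-d/2})$.*

**Lemma 7 ([Shv08, Theorem 1.2]; [Shv87, BS01] for $m=2$).** *Equip functions on $\mathbb R^d$ with the norm $[F]_s+\sum_{|\beta|\le m-1}\|\partial^\beta F\|_\infty$. Let $k=2^{\binom{d+m-1}{d}}$, or let $k=3\cdot2^{d-1}$ if $m=2$. Suppose that $y$ is defined on a finite set and that every restriction of $y$ to at most $k$ points has an interpolant of norm at most $1$. Then $y$ has an interpolant of norm at most $C(s,d)$.*

## Appendix B. Proof of Main Theorems

### B.1 Proof of Theorem 1

Take $\mathcal F=\mathcal H(1)$ and $\mathcal G=\mathcal H(\Gamma)$. Definition 2 and Lemma 4 give Assumption 1 with $k=k_{s,d}(\Gamma)$. Subtract the Taylor polynomial of degree $m-1$ at zero. The remainders form a compact class on the cube, so $\mathcal F$ is $\sigma$-compact. By Lemma 6, Assumption 2 holds with $r=d/s$. Theorem 4 now gives the upper bounds.

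Always $k_{s,d}(\Gamma)\ge2$, because single points have seminorm zero. Theorem 5 gives the lower bounds. When $k_{s,d}(\Gamma)=\infty$, we apply it with arbitrarily large finite $k$. For the uniform case we use Theorem 2(1). ∎

#### B.1.1 Proof of Theorem 4

Suppose that $n\ge2$ and that Algorithm 1 accepts with probability at least $1/3$. Fix $J\ge0$ and positive weights $\beta_0,\dots,\beta_J$ with sum one. We will find a single $G\in\mathcal G$ such that
$$\mu(|f-G|>2^{-j})\le\frac{C\,2^{j\gamma}}{\beta_jn},\qquad j=0,\dots,J.\tag{2}$$

*Step 1: auxiliary samples.* Put
$$q_j=2^{-jr/k},\qquad M_j=\Big\lfloor\frac{\beta_jn}{100q_j}\Big\rfloor.$$
Draw independent i.i.d. samples $T,V_0,\dots,V_J$ from $\mu$, of sizes $\lfloor n/2\rfloor,M_0,\dots,M_J$. Repeated locations count as distinct elements. Let $V=\bigcup_jV_j$, and form $W$ by keeping each element of $V_j$ independently with probability $q_j$.

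Since $\mathbb E|W|\le n/100$, we have $|W|\le n/2$ with probability at least $49/50$. Given the choices of which elements to keep, $T\cup W$ is an i.i.d. sample. Subsets of consistent sets are consistent. Hence
$$\mathbb P(T\cup W\text{ is consistent})\ge0.3.$$
The conditional probability of this event given $T$ is therefore at least $0.15$, with probability at least $0.15$. By Lemma 5 and Markov's inequality, $\mu(\Omega_T^c)\le20D/n$ with probability at least $0.9$.

Fix a realization of $T$ with both properties, and write $\Omega=\Omega_T$. In particular, $T$ is consistent. Over the draw of $V$, the event
$$\mathbb P(T\cup W\text{ is consistent}\mid V)\ge0.05\tag{3}$$
has probability at least $0.1$.

*Step 2: nets.* Let $\mathcal G_T=\{G\in\mathcal G:G=f\text{ on }T\}$. Take two of its members $v+g$ and $v'+g'$, with $v,v'\in\mathcal L$ and $g,g'\in\mathcal G_0$. Then $|v-v'|\le2b$ on $T$, so $|v-v'|\le2Db$ on $\Omega$. On $\Omega$, the $\mathcal L$-components thus lie in a ball of fixed radius in a normed space of dimension at most $D$.

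It follows that $\mathcal G_T$ has a $2^{-j-1}$-net $\mathcal N_j$ in the supremum norm on $\Omega$, with $\log|\mathcal N_j|\le C2^{jr}$. For $H\in\mathcal N_j$, set
$$A_{j,H}=\{x\in\Omega:|f(x)-H(x)|>2^{-j-1}\}.$$
A binomial variable $Z$ satisfies $\mathbb Ee^{-Z}\le e^{-\mathbb EZ/2}$, so $\mathbb P(Z\le\mathbb EZ/2-u)\le e^{-u}$. Apply this with $u=\log|\mathcal N_j|+j+4$ and take a union bound. With probability at least $0.97$,
$$M_j\,\mu(A_{j,H})\le2|V_j\cap A_{j,H}|+C2^{jr}\qquad\text{for all }j\text{ and all }H\in\mathcal N_j.\tag{4}$$
Fix a realization of $V$ that satisfies (3) and (4).

*Step 3: deletion.* Suppose first that $k<\infty$. Let $\mathcal E$ consist of the sets $e\subseteq V$ such that $|e|\le k$ and $T\cup e$ is inconsistent. These sets are nonempty. By (3) and Lemma 1, some $R\subseteq V$ meets all of them and satisfies
$$|R\cap V_j|\le20k2^kq_j^{-k}=20k2^k\,2^{jr}\qquad\text{for all }j.\tag{5}$$
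Every set of at most $k$ points of $T\cup(V\setminus R)$ is consistent. Assumption 1 gives $G\in\mathcal G_T$ with $G=f$ on $V\setminus R$.

If $k=\infty$, then $W=V$. In this case (3) gives such a $G$ directly, with $R=\emptyset$.

*Step 4: accuracy.* For each $j$, choose $H\in\mathcal N_j$ within $2^{-j-1}$ of $G$ on $\Omega$. Then
$$\Omega\cap\{|f-G|>2^{-j}\}\subseteq A_{j,H},\qquad V_j\cap A_{j,H}\subseteq R.$$
If $M_j\ge1$, then (4) and (5) give
$$\mu(A_{j,H})\le\frac{C2^{jr}}{M_j}\le\frac{C2^{jr}q_j}{\beta_jn}=\frac{C2^{j\gamma}}{\beta_jn}.$$
If $M_j=0$, the last expression is at least one once $C\ge100$. Adding $\mu(\Omega^c)\le20D/n$ proves (2).

Now let $J$ be the least integer with $2^{-J}\le\varepsilon/2$. Put
$$\Lambda=\sum_{j=0}^J2^{j(\gamma-p)/2},\qquad\beta_j=2^{j(\gamma-p)/2}/\Lambda.$$
By (2),
$$\int(|f-G|\wedge1)^p\,d\mu\le2^{-Jp}+2^p\sum_{j=0}^J2^{-jp}\mu(|f-G|>2^{-j})\le\frac{\varepsilon^p}2+\frac{C\Lambda^2}n.$$
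This is less than $\varepsilon^p$ when $n>2C\Lambda^2\varepsilon^{-p}$. Finally, $\Lambda^2$ has order $1$, $\log^2(1/\varepsilon)$ or $\varepsilon^{p-\gamma}$, according as $\gamma<p$, $\gamma=p$ or $\gamma>p$. ∎

#### B.1.2 Proof of Theorem 5

*The term $\varepsilon^{-p}$.* Choose $\delta>0$ with $m\delta<1$ and $\Gamma\delta^s\le1$. Give mass $(2\varepsilon)^p$ to each point $j\delta e_1$, $0\le j\le m$, and put the remaining mass at $(1,\dots,1)$. Compare $f_0=0$ with the function $f_1$ that equals $(-1)^{j+1}$ at $j\delta e_1$ and vanishes elsewhere.

Along these points, the $m$-th difference of $f_1$ has absolute value $2^m$. That of any $G\in\mathcal H(\Gamma)$ has absolute value at most $\Gamma\delta^s\le1$. So $|f_1-G|\ge1/2$ at one of the points, and $\operatorname{dist}_\mu(f_1,\mathcal H(\Gamma))\ge\varepsilon$. The two sample laws are within total variation $(m+1)n(2\varepsilon)^p$. Hence $n\gtrsim\varepsilon^{-p}$.

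*The second term.* Since (1) fails for $k-1$, we can choose and rescale $(E,y)$ so that
$$\|y\|_E>\Gamma,\qquad\|y\|_S<1\quad\text{for all }S\subseteq E\text{ with }|S|<k.$$
In particular, $|E|\ge k$. By Lemma 2(a), each such $y|_S$ has a compactly supported interpolant $F_S$ with $[F_S]_s\le1$. Choose $\rho$ so that $B(0,\rho)$ contains $E$ and all these supports. By Lemma 4, there is $c_0>0$ such that
$$[G]_s\le\Gamma\quad\Longrightarrow\quad\max_{x\in E}|G(x)-y(x)|\ge c_0.\tag{6}$$

For small $h$, choose $N\asymp h^{-d}$ points $z_i\in[1/4,3/4]^d$ at mutual distances at least $(2+2^{1/\alpha})\rho h$. Under hypothesis $\ell\in\{0,1\}$, draw $S_1,\dots,S_N$ independently from the law $\pi_\ell$ of Lemma 3. Given these sets, define $\mu$ by the following experiment. Draw $(i,x)$ uniformly from $[N]\times E$. Output $z_i+hx$ if $x\in S_i$, and output $0$ otherwise.

Under hypothesis $0$, the function is
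$$f_0=\sum_{i=1}^Nh^sF_{S_i}\big((\cdot-z_i)/h\big).$$
It belongs to $\mathcal H(1)$ by Lemma 2(b). Under hypothesis $1$, let $f_1(z_i+hx)=h^sy(x)$ for all $(i,x)\in[N]\times E$, and let $f_1=0$ elsewhere.

Under both hypotheses, the observation is $(z_i+hx,h^sy(x))$ if $x\in S_i$, and $(0,0)$ otherwise. It is therefore the same function of $(i,x,\mathbf 1\{x\in S_i\})$. Condition on the $n$ pairs $(i,x)$. If no index $i$ occurs $k$ times or more, Lemma 3 shows that the indicators have the same joint law under both hypotheses. The total variation distance between the two mixtures is thus at most
$$N\binom nkN^{-k}\le\frac{n^k}{N^{k-1}}.\tag{7}$$

Let $\theta=\pi_1(S=E)>0$. For large $N$, with probability at least $0.9$ under hypothesis $1$, at least $\theta N/2$ indices have $S_i=E$. For each of them and each $G\in\mathcal H(\Gamma)$, apply (6) to $x\mapsto h^{-s}G(z_i+hx)$. This gives
$$\operatorname{dist}_\mu(f_1,\mathcal H(\Gamma))^p\ge\frac{\theta}{2|E|}(c_0h^s)^p.$$
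The right side is at least $\varepsilon^p$ for $h=C\varepsilon^{1/s}$. The acceptance probabilities of a valid test under the two mixtures then differ by at least $1/3-0.1$. By (7),
$$n\gtrsim N^{1-1/k}\asymp\varepsilon^{-(d/s)(1-1/k)}.$$

*Uniform distribution, $s\le1$.* Take centers $z_i$ as above with $\rho=1$, and independent uniform signs $\xi_i$. Put
$$f_0(x)=\sum_i\xi_i(h-|x-z_i|)_+^s,\qquad\omega(x)=(-1)^{\lfloor x_1/\delta\rfloor},\qquad f_1=\omega f_0.$$
Lemma 2(b) gives $f_0\in\mathcal H(1)$. The two sample laws agree unless two points fall in the same ball $B(z_i,h)$. That event has probability at most $n^2/N$.

Choose $\delta$ with $(1+\Gamma)\delta^s\le(h/2)^s$. For $x\in\bigcup_iB(z_i,h/2)$,
$$|f_1(x)-f_1(x+\delta e_1)|\ge2(h/2)^s-\delta^s.$$
So every $G\in\mathcal H(\Gamma)$ has error at least $(h/2)^s/2$ at $x$ or at $x+\delta e_1$. The union of these balls has volume bounded below, so $\operatorname{dist}_\mu(f_1,\mathcal H(\Gamma))\gtrsim h^s$. Taking $h=C\varepsilon^{1/s}$ gives $n\gtrsim\varepsilon^{-d/(2s)}$.

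For the term $\varepsilon^{-p}$, compare $0$ with $\omega\,\mathbf 1\{x_1\le C\varepsilon^p\}$, taking $\delta$ sufficiently small. The same pairing of points gives distance at least $\varepsilon$. The total variation distance is at most $Cn\varepsilon^p$. ∎

### B.2 Proof of Theorem 2

#### B.2.1 Part 1

Let $a$ be the largest seminorm of a two-point restriction of $y$. McShane's function $F(x)=\min_{z\in E}\{y(z)+a|x-z|^s\}$ interpolates $y$ and has $[F]_s\le a$. ∎

#### B.2.2 Part 2

Data on a line have the same seminorm in $\mathbb R^d$ as in $\mathbb R$. Indeed, we may restrict to the line, or extend constantly in the orthogonal directions. So we take $d=1$. Let $y(i)=(-1)^i$ on $\mathbb Z$, and let $\nu$ be the supremum of $\|y\|_S$ over finite $S\subset\mathbb Z$. Then $\nu>0$, and the interpolant $\cos\pi t$ shows that $\nu<\infty$.

*Step 1: an extremal function.* Functions with $[G]_s\le\nu$ and prescribed values at $0,\dots,m-1$ form a compact set in $C^{m-1}_{\rm loc}$. Hence the interpolants of $y$ on $\mathbb Z$ with $[G]_s\le\nu$ form a nonempty compact convex set. The affine map $G\mapsto-G(\cdot+1)$ preserves this set, so it has a fixed point $G$ by the Markov–Kakutani theorem. Its derivative $g=G^{(m-1)}$ satisfies
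$$g(t+1)=-g(t),\qquad|g(t)-g(t')|\le\nu|t-t'|^\alpha.\tag{8}$$

*Step 2: no finite set attains $\nu$.* Suppose that $\|y\|_S=\nu$ for a finite set $S$. By Hahn–Banach, there is a functional $\lambda(F)=\sum_{i\in S}\lambda_iF(i)$ with $|\lambda(F)|\le[F]_s$ for all $F$ and $\lambda(G)=\nu$. After a shift and a change of sign, we may assume that the least $i$ with $\lambda_i\ne0$ is $0$.

The functional $\lambda$ annihilates polynomials of degree at most $m-1$, and $m\ge2$. Taylor's formula gives
$$\lambda(F)=\int\psi F^{(m-1)},\qquad\psi(t)=\sum_i\lambda_i\frac{(i-t)^{m-2}}{(m-2)!}\mathbf 1\{t<i\}.$$
The function $\psi$ is bounded, has compact support in $[0,\infty)$, and has integral zero. On $(0,1)$ it equals $ct^{m-2}$ for some $c\ne0$. Replacing $(\lambda,G)$ by $(-\lambda,-G)$ if necessary, we assume $c>0$.

Suppose first that $\alpha=1$. Put $\Psi(t)=-\int_{-\infty}^t\psi$. Then $\lambda(F)=\int\Psi F^{(m)}$, so $\int|\Psi|\le1$. The equality $\int\Psi g'=\nu$ forces $g'=\nu\operatorname{sign}\Psi$ almost everywhere on $\{\Psi\ne0\}$. But $\Psi$ is continuous and negative on $(0,1]$. Thus $g'=-\nu$ almost everywhere on $(0,1+\delta)$ for some $\delta>0$, which contradicts (8).

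Suppose next that $\alpha<1$. Kantorovich–Rubinstein duality for the metric $|t-t'|^\alpha$ gives a coupling $\pi$ of $\psi_+\,dt$ and $\psi_-\,dt$ with $\int|t-t'|^\alpha\,d\pi\le1$. Since $\int(g(t)-g(t'))\,d\pi=\nu$, the coupling is concentrated on *tight* pairs, meaning those with
$$g(t)-g(t')=\nu|t-t'|^\alpha.$$
By (8), $g$ is $2$-periodic and its oscillation is at most $\nu$. So tight pairs satisfy $|t-t'|\le1$. As $\psi\ge0$ on $(-\infty,1)$, all mass in $(0,1)$ is sent to the right of $1$. For every $\delta\in(0,1)$ there is therefore a tight pair $(a,a')$ with $0<a<\delta$ and $1<a'<1+\delta$.

No tight pair $(t,t')$ can have $a<t<1$ and $t'>a'$. Otherwise, strict concavity would give
$$\begin{aligned}g(a)-g(t')+g(t)-g(a')&=\nu\{(a'-a)^\alpha+(t'-t)^\alpha\}\\&>\nu\{(t'-a)^\alpha+(a'-t)^\alpha\},\end{aligned}$$
contrary to (8). Hence all mass in $(\delta,1)$ is sent into $(1,1+\delta)$. This implies $\int_\delta^1\psi\le\delta\|\psi\|_\infty$, which is false for small $\delta$.

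*Step 3: conclusion.* Suppose that (1) holds with $\Gamma=1$ and a finite $k$. Then there are sets $S_N\subset\mathbb Z$ with $|S_N|\le k$ and $\|y\|_{S_N}\to\nu$. Along a subsequence, their size is constant, and each gap between consecutive points is constant or tends to infinity. Thus $S_N$ is a union of translates of finitely many fixed finite sets, and the distances between the translates tend to infinity.

By Step 2, the data on each fixed set have seminorm less than a common $a<\nu$. Translation changes these data only by a sign. Both parts of Lemma 2 now give $\|y\|_{S_N}\le a$ for large $N$, a contradiction. ∎

#### B.2.3 Part 3

For the upper bounds, take $k$ as in Lemma 7 and suppose that $\|y\|_S<1$ whenever $|S|\le k$. Choose compactly supported interpolants $F_S$ with $[F_S]_s<1$. For small $h$, the finitely many functions $h^sF_S(\cdot/h)$ have norm at most one in Lemma 7. Applying that lemma to the rescaled data and scaling back gives $\|y\|_E\le C(s,d)$. By homogeneity, (1) holds with $\Gamma_0=C(s,d)$.

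Now let $1<s\le2$. Sharpness of $3\cdot2^{d-1}$ is due to Shvartsman [Shv87, BS01]; we include a proof for the seminorm. We claim that for every $K\ge1$ there are data $(E,y)$ in $\mathbb R^d$ such that
$$|E|=3\cdot2^{d-1},\qquad\|y\|_E>K,\qquad\|y\|_S<1\quad\text{for all }S\subsetneq E.$$
For $d=1$, take a large multiple of any non-affine data on three points.

For the induction step, take $(E,y)$ in $\mathbb R^{d-1}$ with $3K$ in place of $K$. For $S\subsetneq E$, choose compactly supported interpolants $F_S$ with $[F_S]_s<1$. Choose $z\in\mathbb R^{d-1}$ so that $E+z$ and $E-z$ avoid $E$ and all the supports. For a small $\theta>0$ and each $x\in E$, assign the value $0$ to $(x,\theta y(x))$ and the value $y(x)$ to $(x+z,\theta y(x))$.

Delete the point corresponding to some $x_0\in E$, and put $S=E\setminus\{x_0\}$. If the deleted point is in the first copy, then $(x,t)\mapsto t/\theta-F_S(x)$ interpolates the remaining data. If it is in the second copy, then $(x,t)\mapsto F_S(x-z)$ does. Both functions have seminorm less than one.

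Suppose that some $F$ with $[F]_s\le K$ interpolates all the data. Put $w(x,t)=F(x+z,t)-F(x,t)$. Then
$$[w(\cdot,0)]_s\le2K,\qquad|\partial_tw|\le K|z|^\alpha,\qquad w(x,\theta y(x))=y(x)\quad\text{for }x\in E.$$
Thus $w(\cdot,0)=y+O(\theta)$ on $E$, uniformly in $F$. Lemma 4 gives $\|y\|_E\le2K+O(\theta)$, which is impossible for small $\theta$. ∎

### B.3 Proof of Theorem 3

*Upper bound.* Suppose that every restriction of $(E,y)$ to at most $d+2$ points has an interpolant in $\mathcal C$. Fix $z\in E$, and consider the convex sets
$$\{u\in\mathbb R^d:\ |u|\le1,\ y(z')\ge y(z)+u\cdot(z'-z)\},\qquad z'\in E.$$
Any $d+1$ of them have a common point, namely a subgradient at $z$ of an interpolant on $z$ and the corresponding points $z'$. By Helly's theorem, all of them contain some $u_z$. The function
$$x\mapsto\max_{z\in E}\{y(z)+u_z\cdot(x-z)\}$$
belongs to $\mathcal C$ and interpolates $y$. So Assumption 1 holds with $k=d+2$. The class $\mathcal C$ is compact up to additive constants, and Lemma 6 gives Assumption 2 with $r=d/2$. Theorem 4 applies.

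*Lower bound.* The first construction in B.1.2, with $m=2$, has labels $-1,1,-1$ at three equally spaced points. Every convex function errs by at least one at one of them. Hence $n\gtrsim\varepsilon^{-p}$.

For the other term, let $E$ consist of $0$ and the vertices of a regular simplex inscribed in the unit sphere. Put $y(0)=2$, and put $y=0$ at the vertices. Every proper subset $S$ of $E$ is affinely independent, so $y|_S$ has an affine interpolant. By Lemma 2(a), it has a compactly supported interpolant with $[F_S]_2<1/(2d)$.

Run the second construction in B.1.2 with $s=2$ and $k=d+2$. Add $Q(x)=|x|^2/(4d)$ to both $f_0$ and $f_1$. This does not affect (7).

By Lemma 2(b), $[f_0]_2\le1/(2d)$, so $Q+f_0$ is convex. On the cube its gradient has norm at most $1/2+O(h)\le1$. The supremum of its tangent planes at points of the cube is a convex $1$-Lipschitz extension. Hence $Q+f_0\in\mathcal C$.

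In each copy of $E$, the value of $Q+f_1$ at the center exceeds its average over the vertices by $h^2(2-1/(4d))\ge h^2$. Every convex function therefore errs by at least $h^2/2$ somewhere in each copy. This replaces (6). Taking $h=C\sqrt\varepsilon$ and using (7) gives
$$n\gtrsim N^{1-1/(d+2)}\asymp\varepsilon^{-d(d+1)/(2(d+2))}.\qquad∎$$

## Appendix C. Proof of Main Lemmas

### C.1 Proof of Lemma 1

We may assume that $\mathcal E$ is nonempty. Choose weights $w_e\ge0$ that maximize $\Sigma=\sum_{e\in\mathcal E}w_e$ subject to
$$\sum_{e\ni v}w_e\le q_v^k\qquad\text{for all }v\in V.$$
Then $\Sigma>0$. Let $R$ be the set of vertices where equality holds. Every $e\in\mathcal E$ meets $R$, since otherwise $w_e$ could be increased. Also $\sum_{v\in R}q_v^k\le k\Sigma$.

Write $q_U=\prod_{v\in U}q_v$, and put $Z=\sum_ew_e\mathbf 1\{e\subseteq W\}/q_e$. Then $\mathbb EZ=\Sigma$. If $1\le|U|\le k$ and $v$ minimizes $q_v$ over $U$, then $\sum_{e'\supseteq U}w_{e'}\le q_v^k\le q_U$. Therefore
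$$\operatorname{Var}Z\le\sum_{e\cap e'\ne\emptyset}\frac{w_ew_{e'}}{q_{e\cap e'}}\le\sum_ew_e\sum_{\emptyset\ne U\subseteq e}\frac1{q_U}\sum_{e'\supseteq U}w_{e'}\le2^k\Sigma.$$
Chebyshev's inequality gives $a\le\mathbb P(Z=0)\le2^k/\Sigma$, and the claim follows. ∎

### C.2 Proof of Lemma 2

(a) Let $\chi$ be smooth and radial, with values in $[0,1]$, equal to one on $B(0,1)$ and zero outside $B(0,2)$. Choose $i_0\ge0$ with $K\subseteq B(0,2^{i_0})$, and put
$$\eta(x)=\frac1L\sum_{i=i_0+1}^{i_0+L}\chi(x/2^i).$$
The derivatives of the summands are supported on annuli with disjoint interiors. Hence
$$|\nabla^j\eta(x)|\le\frac CL(1+|x|)^{-j}\quad(1\le j\le m),\qquad|\nabla^jF(x)|\le C(1+|x|)^{s-j}\quad(0\le j\le m-1).$$
In this proof $C$ may depend on $F$, but not on $L$.

Fix a unit vector $u$ and put $g=\partial_u^{m-1}F$. By Leibniz's rule, $\partial_u^{m-1}(\eta F)=\eta g+w$, where $w$ is $C^1$ and $|\nabla w(x)|\le CL^{-1}(1+|x|)^{\alpha-1}$. The integral of $(1+|x|)^{\alpha-1}$ along any segment of length $l$ is at most $2l^\alpha/\alpha$. So $w$ has $\alpha$-Hölder constant at most $C/L$.

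For $|x|\le|x'|$, since $\eta$ is radial,
$$|\eta(x')-\eta(x)|\,|g(x)|\le\frac CL(1+|x|)^\alpha\int_{|x|}^{|x'|}\frac{dt}{1+t}\le\frac CL\int_{|x|}^{|x'|}(1+t)^{\alpha-1}\,dt\le\frac CL|x-x'|^\alpha.$$
Also $\eta(x')|g(x')-g(x)|\le[F]_s|x-x'|^\alpha$. These bounds give $[\eta F]_s\le[F]_s+C/L$. Take $\widetilde F=\eta F$ with $L$ large.

(b) Each $\partial_u^{m-1}F_i$ vanishes on the boundary of $B(0,\rho)$, so it is bounded by $a\rho^\alpha$. Suppose that $x$ and $x'$ lie in different balls $B(z_i,\rho)$. Then the corresponding derivative of the sum changes by at most $2a\rho^\alpha\le a|x-x'|^\alpha$. In every other case, at most one summand contributes at the two points. ∎

### C.3 Proof of Lemma 3

Set $a_E=1$, and set $a_S=0$ when $k\le|S|<|E|$. For $|U|<k$, define $a_U=-\sum_{S\supsetneq U}a_S$ by downward induction on $|U|$. Then
$$\sum_{S\supseteq U}a_S=0\qquad\text{whenever }|U|<k.$$
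Taking $U=\emptyset$ shows that the positive and negative parts of $(a_S)$ have equal mass. Normalize them to obtain $\pi_1$ and $\pi_0$, respectively.

The law $\pi_0$ charges only sets of size less than $k$, and $\pi_1$ charges $E$. Moreover, $\pi_0(S\supseteq U)=\pi_1(S\supseteq U)$ for all $|U|<k$. Inclusion–exclusion gives the equality of the laws of $S\cap U$. ∎
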